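\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

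\title{The toral rank conjecture for metabelian Carnot algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toral rank conjecture, nilpotent Lie algebras, Bridgeland stability conditions}
\subjclass[2020]{17B56, 17B30, 55P62, 18G80}

\begin{abstract}
We prove Halperin's toral rank conjecture for metabelian Carnot Lie algebras of arbitrary nilpotency class, and for all metabelian nilpotent Lie algebras of class at most four. Both cases follow from a lower bound for the total cohomology of a filtered nilpotent Lie algebra, which extends a bound of Deninger and Singhof from gradings to filtrations. In the proof, their weighted Euler characteristic is replaced by a Bridgeland stability condition on multigraded modules over a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hal85}, Halperin conjectured that a finite complex with an almost free action of an $r$-dimensional torus has total rational Betti number at least $2^r$. For nilmanifolds this is a problem about Lie algebras (see \cite{Nom54} and \cite[Chapter 7]{FOT08}): if $\n$ is a finite-dimensional nilpotent Lie algebra with centre $\z$, then the number
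$$b(\n)\coloneqq\sum_p\dim H^p(\n)$$
should be at least $2^{\dim\z}$. Deninger and Singhof proved this for algebras of class two in \cite{DS88}, and their bound was refined in \cite{Tir00}. Cairns and Jessup treated centres of small dimension or small codimension in \cite{CJ97}. Pouseele and Tirao proved the conjecture in \cite{PT05} for split metabelian algebras, that is, for semidirect products of two abelian ones. In this paper we treat metabelian algebras which need not split.

Recall that $\n$ is \emph{metabelian} if $[\n,\n]$ is abelian, and \emph{Carnot} if it has a grading by positive integers for which it is generated in degree one.

\begin{theorem}\label{main}
Let $\n$ be a metabelian nilpotent Lie algebra over a field of characteristic zero, with centre $\z$. Suppose that

(a) $\n/\z$ is Carnot, or

(b) $\n$ has class at most four.

\noindent Then $b(\n)\geq 2^{\dim\z}$.
\end{theorem}

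The centre of a graded algebra is graded, so (a) applies to every metabelian Carnot algebra, and to all of its metabelian central extensions whose kernel is the centre. Algebras of class at most three satisfy all the hypotheses automatically. The main point of the theorem is that (a) restricts neither the class nor the degrees in which the centre lies. We do not settle the conjecture for the remaining metabelian algebras, or for all algebras of class four.

We derive Theorem \ref{main} from an inequality which is valid for all nilpotent Lie algebras.

\begin{theorem}\label{filtered}
Let $\n$ be a Lie algebra over any field, with a basis $e_1,\dots,e_n$ and weights $\theta_1,\dots,\theta_n\in(0,1]$ such that
\begin{equation}\label{admissible}
[e_i,e_j]\in\operatorname{span}\{e_l\mid\theta_l\geq\theta_i+\theta_j\}\quad\text{for all }i,j.
\end{equation}
Then
$$b(\n)\geq\prod_{i=1}^n 2\sin\frac{\pi\theta_i}{2}.$$
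\end{theorem}

If the weights define a grading, this is the argument of \cite{DS88}: the weighted Euler characteristic of $H^*(\n)$ is $\prod_i(1-q^{\theta_i})$, and one puts $q^{\theta}=e^{\sqrt{-1}\pi\theta}$. For a filtration that argument breaks down. The cohomology of the associated graded algebra only bounds $b(\n)$ from above, and the differentials of the spectral sequence change the weight. We need filtrations even when $\n$ is graded, because they allow us to give weight one to the whole centre.

Theorem \ref{filtered} also has consequences in arbitrary derived length.

\begin{corollary}\label{layers}
Let $\n$ be nilpotent of class $c$, and let $d_1,\dots,d_{c-1}$ be the dimensions of the successive quotients of the lower central series of $\n/\z$. Then
$$b(\n)\geq 2^{\dim\z}\prod_{j=1}^{c-1}\Big(2\sin\frac{\pi j}{2c}\Big)^{d_j}.$$
In particular, the toral rank conjecture holds for $\n$ if $d_1\leq d_2\leq\dots\leq d_{c-1}$.
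\end{corollary}

The proof has three steps. First, we construct a stability condition in the sense of Bridgeland \cite{Bri07} on $\ZZ^n$-graded modules over a polynomial ring, for which the ring and its residue field are both semistable. The product in Theorem \ref{filtered} is the ratio of their masses. The construction adds one variable at a time. This scheme, with a multiplicative central charge, is due to Liu \cite{Liu21} for products with smooth projective curves. Products with quivers of type $A$, which are closer to our situation, are studied by Haiden, Katzarkov and Simpson in \cite{HKS21} and by Aravena, Liu and Tevelev in \cite{ALT26}. We give a direct proof from Bridgeland's deformation theorem.

Second, we extend the resulting t-structures to torsion modules over a Rees algebra of the enveloping algebra of $\n$. Comparing two lattices in the trivial module gives Theorem \ref{filtered}.

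Third, we choose the weights. A basis vector of weight below $1/3$ contributes a factor below one, and such vectors cannot be avoided in class four or more. We compensate for them by vectors of large weight, using a lemma of Flanders \cite{Fla62} and the tensor product theorem of Faltings and W\"ustholz \cite{FW94}.

\subsection*{Outline of this paper}
Section \ref{sec2} collects what we need about stability conditions. The stability condition on multigraded modules is built in Section \ref{sec3}. Theorem \ref{filtered} and Corollary \ref{layers} are proved in Section \ref{sec4}, and Theorem \ref{main} in Section \ref{sec5}.

\subsection*{Notation and conventions}
The ground field is $k$. Lie algebras over $k$ are finite-dimensional, and cohomology has trivial coefficients. The lower central series is $\n=\n^1\supset\n^2\supset\cdots$. For a $\ZZ^n$-graded noetherian ring $A$, we write $D(A)$ for the bounded derived category of finitely generated graded left modules. The twist $M\tw{\gamma}$ raises degrees by $\gamma$, so that $A\tw{\gamma}$ is generated in degree $\gamma$. For classes of objects $\mathcal X,\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the objects $E$ in exact triangles $X\to E\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

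\section{Stability conditions}\label{sec2}

We use Bridgeland's original definition. No support property is imposed, and the Grothendieck group may have infinite rank.

\begin{definition}
A stability condition $\sigma=(Z,\cP)$ on a triangulated category $\cD$ is given by a homomorphism $Z\colon K(\cD)\to\mathbb C$ and full additive subcategories $\cP(\phi)$, $\phi\in\RR$, with the following properties.

(a) $\cP(\phi+1)=\cP(\phi)[1]$, and $Z(E)\in\RR_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$.

(b) $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.

(c) Every object lies in $\cP(\phi_1)*\dots*\cP(\phi_r)$ for some $\phi_1>\dots>\phi_r$.
\end{definition}

The nonzero objects of $\cP(\phi)$ are called semistable of phase $\phi$. The nonzero factors in (c) are the HN factors of the object $E$, and the mass $m(E)$ is the sum of the absolute values of their central charges. For an interval $I$, let $\cP(I)$ be the extension closure of the $\cP(\phi)$ with $\phi\in I$. Each $\cP((\phi,\phi+1])$ is the heart of a bounded t-structure.

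For $\sigma=(Z,\cP)$ and $\tau=(W,\cQ)$, let $d(\sigma,\tau)$ be the infimum of the numbers $\epsilon\geq0$ such that $\cQ(\phi)\subset\cP([\phi-\epsilon,\phi+\epsilon])$ for all $\phi$. This is symmetric by \cite[Lemma 6.1]{Bri07}.

We say that $\sigma$ has a \emph{mass gap} if $|Z|$ is bounded below by a positive constant on semistable objects. In that case $\cP((\phi-a,\phi+a))$ has finite length for every $a<1/2$, because the additive function $\Real(e^{-i\pi\phi}Z)$ is bounded below by a positive constant on its nonzero objects. Bridgeland's results therefore take the following form.

\begin{theorem}[{\cite[Lemma 6.4 and Theorem 7.1]{Bri07}, see also \cite[Section 2]{Bri08}}]\label{deformation}
(a) Two stability conditions with the same central charge and $d(\sigma,\tau)<1$ coincide.

(b) Suppose that $\sigma=(Z,\cP)$ has a mass gap and that $0<\epsilon<1/8$. Let $W\colon K(\cD)\to\mathbb C$ be a homomorphism with $|W(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all semistable $E$. Then there is a stability condition $\tau=(W,\cQ)$ with $d(\sigma,\tau)<\epsilon$.
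\end{theorem}

The next lemma will let us follow a subcategory through such a deformation.

\begin{lemma}\label{transfer}
Let $\Phi\colon\cD\to\cD'$ be a fully faithful exact functor. For $a=0,1$ let $\sigma_a=(Z_a,\cP_a)$ and $\sigma'_a=(Z'_a,\cP'_a)$ be stability conditions on $\cD$ and $\cD'$. Suppose that $Z_1=Z'_1\circ\Phi$, that $\Phi\cP_0(\phi)\subset\cP'_0(\phi)$ for all $\phi$, and that $d(\sigma_0,\sigma_1)$ and $d(\sigma'_0,\sigma'_1)$ are less than $\epsilon<1/8$.

Then for $0\neq X\in\cP_1(\phi)$, the $\sigma'_1$-HN factors of $\Phi X$ lie in $\cP'_0((\phi-3\epsilon,\phi+3\epsilon))$. If they belong to the essential image of $\Phi$, then $\Phi X\in\cP'_1(\phi)$.
\end{lemma}

\begin{proof}
Write $I_r=(\phi-r\epsilon,\phi+r\epsilon)$. We have $X\in\cP_0(I_1)$, so $\Phi X\in\cP'_0(I_1)\subset\cP'_1(I_2)$. Its $\sigma_1'$-HN factors lie in $\cP'_1(I_2)\subset\cP'_0(I_3)$.

Assume that they lie in the image of $\Phi$ and that $\Phi X$ is not semistable. Then there is a triangle $X'\to X\to X''$ such that $\Phi X'$ is the first HN factor, and its phase is greater than $\phi$. The functor $\Phi$ takes $\sigma_0$-HN filtrations to $\sigma'_0$-HN filtrations, so $X',X''\in\cP_0(I_3)\subset\cP_1(I_4)$. Thus $X'$ is a subobject of $X$ in the heart $\cP_1((\phi-\frac12,\phi+\frac12])$, and the phase of $Z_1(X')$ exceeds $\phi$. This contradicts the semistability of $X$. So $\Phi X$ is semistable, and its central charge shows that its phase is $\phi$.
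\end{proof}

We also need a standard way of producing hearts.

\begin{lemma}\label{heart}
Let $\cA\subset\cD$ be the heart of a bounded t-structure, and let $\Phi\colon\cD\to\cT$ be an exact functor whose image generates $\cT$ as a triangulated category. Suppose that
$$\Hom(E,F[p])\to\Hom(\Phi E,\Phi F[p])$$
is bijective for all $E,F\in\cA$ and $p\leq0$. Then the extension closure $\cB$ of $\Phi\cA$ is the heart of a bounded t-structure on $\cT$.
\end{lemma}

\begin{proof}
There are no negative extensions between objects of $\cB$. By \cite[Lemma 3.2]{Bri07}, it is enough to show that every object lies in $\cB[p_1]*\dots*\cB[p_r]$ for some $p_1>\dots>p_r$. Every object is an iterated extension of objects of the classes $\Phi\cA[p]$. Since $*$ is associative, we can sort the factors once we know that
$$\Phi\cA[p]*\Phi\cA[q]\subset\Phi\cA[q]*\Phi\cA[p]\quad\text{for }p<q.$$
An object on the left is determined by a morphism $\Phi E[q]\to\Phi F[p+1]$ with $E,F\in\cA$. If $q>p+1$, this morphism is zero and the extension splits. If $q=p+1$, it comes from some $f\colon E\to F$. The object is then $\Phi\Cone(f)[p]$, which lies in $\Phi(\ker f)[p+1]*\Phi(\operatorname{coker}f)[p]$.
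\end{proof}

\section{Stability conditions on multigraded modules}\label{sec3}

Let $S=k[x_1,\dots,x_n]$ with its $\ZZ^n$-grading, and fix $\theta\in(0,1]^n$. Define $Z\colon K(D(S))\to\mathbb C$ by $Z(S\tw{\gamma})=e^{-i\pi\theta\cdot\gamma}$. By the Koszul resolution,
\begin{equation}\label{chargek}
Z(k)=\prod_{j=1}^n(1-e^{-i\pi\theta_j})=e^{i\pi\eta}\prod_{j=1}^n2\sin\frac{\pi\theta_j}{2},\qquad\text{where }\eta=\sum_{j=1}^n\frac{1-\theta_j}{2}.
\end{equation}

\begin{theorem}\label{existence}
There is a stability condition $(Z,\cP)$ on $D(S)$ with a mass gap, such that $S\in\cP(0)$, $k\in\cP(\eta)$, and $\cP(\phi)\tw{\gamma}=\cP(\phi-\theta\cdot\gamma)$ for all $\phi$ and $\gamma$.
\end{theorem}

We argue by induction on $n$, the case $n=0$ being clear. For the rest of this section, $\sigma=(Z,\cP)$ denotes the stability condition on $\cD=D(k[x_1,\dots,x_{n-1}])$ given by the inductive hypothesis, and $x=x_n$.

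For $M\in D(S)$, let $M_j\in\cD$ be the part of $M$ of degree $j$ with respect to $x$. For $E\in\cD$ put
$$F_jE=E\otimes x^jk[x],\qquad T_jE=E\otimes\big(x^jk[x]/x^{j+1}k[x]\big),\qquad g_jM=\Cone(M_{j-1}\xrightarrow{x}M_j).$$
We have the adjunctions
\begin{equation}\label{adjunctions}
\begin{gathered}
\Hom(F_jE,M)=\Hom(E,M_j),\qquad\Hom(M,T_jE)=\Hom(g_jM,E),\\
\Hom(T_{j-1}E[-1],M)=\Hom(E,g_jM).
\end{gathered}
\end{equation}
For a finite interval $I=\{a,\dots,b\}$ of integers, let $\cD_I\subset D(S)$ consist of the objects with $g_jM=0$ for $j\notin I$. These subcategories exhaust $D(S)$. Filtering a free resolution by the $x$-degrees of its generators, we see that every $M\in\cD_I$ satisfies
\begin{equation}\label{sod}
M\in F_a(g_aM)*\dots*F_b(g_bM).
\end{equation}
Moreover, $\Hom(F_jE,F_{j'}E')$ is $\Hom(E,E')$ for $j\geq j'$, and zero for $j<j'$. Hence for $M\in\cD_I$ we also have
\begin{equation}\label{ends}
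\Hom(F_aE,M)=\Hom(E,g_aM),\qquad\Hom(M,F_bE)=\Hom(g_bM,E).
\end{equation}

For $t\in[\theta_n,1]$ set
$$Z_t(M)=\sum_je^{-i\pi jt}Z(g_jM),\qquad\eta_t=\frac{1-t}{2}.$$
Then $Z_t\circ F_j=e^{-i\pi jt}Z$ and $Z_t\circ T_j=2\sin(\pi t/2)\,e^{i\pi(\eta_t-jt)}Z$. We will deform $t$ from $1$ to $\theta_n$.

\begin{definition}
A stability condition $(Z_t,\cQ)$ on $\cD_I$ is \emph{adapted} if for all $\phi$ we have
$$F_j\cP(\phi)\subset\cQ(\phi-jt)\ \text{ for }j\in I,\qquad T_j\cP(\phi)\subset\cQ(\phi-jt+\eta_t)\ \text{ for }j,j+1\in I.$$
\end{definition}

\begin{lemma}\label{estimate}
Let $(Z_t,\cQ)$ be adapted and let $M\in\cQ(\phi)$. Then
$$g_jM\in\cP([\phi+jt-\eta_t,\ \phi+jt+\eta_t])\ \text{ for all }j,\qquad|Z_t(M)|\geq\sin\frac{\pi t}{2}\sum_jm(g_jM).$$
In particular, $(Z_t,\cQ)$ has a mass gap independent of $I$. It is the only adapted stability condition on $\cD_I$ with central charge $Z_t$.
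\end{lemma}

\begin{proof}
Suppose that $g_jM\neq0$, and let $E\in\cP(\psi)$ be its last HN factor. By \eqref{adjunctions} and \eqref{ends}, there is a nonzero map $M\to T_jE$ if $j<b$, and a nonzero map $M\to F_jE$ if $j=b$. In both cases $\phi\leq\psi-jt+\eta_t$.

Now let $E\in\cP(\psi)$ be the first HN factor. There is a nonzero map $T_{j-1}E[-1]\to M$ if $j>a$, and a nonzero map $F_jE\to M$ if $j=a$. The sources have phases $\psi-jt-\eta_t$ and $\psi-jt$, so $\psi-jt-\eta_t\leq\phi$. This proves the first claim. The inequality follows from
$$|Z_t(M)|=\sum_j\Real\big(e^{-i\pi(\phi+jt)}Z(g_jM)\big)$$
and $\cos(\pi\eta_t)=\sin(\pi t/2)$.

If $(Z_t,\cQ')$ is also adapted, then \eqref{sod} gives $M\in\cQ'([\phi-\eta_t,\phi+\eta_t])$. So $\cQ=\cQ'$ by Theorem \ref{deformation}(a).
\end{proof}

\begin{lemma}\label{start}
The subcategories $\cQ(\phi)=\{M\in\cD_I\mid g_jM\in\cP(\phi+j)\text{ for all }j\}$ define an adapted stability condition on $\cD_I$ with central charge $Z_1$.
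\end{lemma}

\begin{proof}
By \eqref{sod}, $\cQ(\phi)$ is the extension closure of the classes $F_j\cP(\phi+j)$. Let $E\in\cP(\phi+j)$ and $E'\in\cP(\psi+j')$ with $\phi>\psi$. Then $\Hom(F_jE,F_{j'}E')=0$, which gives the required vanishing of morphisms. If $j\neq j'$, then also $\Hom(F_jE,F_{j'}E'[1])=0$.

Refine \eqref{sod} by the HN filtrations of the objects $g_jM$. Factors with the same index $j$ already occur in order of decreasing phase. Two adjacent factors in the wrong order therefore have different indices, and by the second vanishing they can be exchanged. Finitely many exchanges produce an HN filtration. Adaptedness holds because $g_jT_jE=E$, $g_{j+1}T_jE=E[1]$ and $\eta_1=0$.
\end{proof}

\begin{prop}\label{windows}
Fix $I$ and $t\in[\theta_n,1]$. For every subinterval $J\subset I$ there is an adapted stability condition $\sigma^J_t=(Z_t,\cQ^J_t)$ on $\cD_J$, and $\cQ^J_t(\phi)\subset\cQ^{J'}_t(\phi)$ whenever $J\subset J'\subset I$.
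\end{prop}

\begin{proof}
For $t=1$ this is Lemma \ref{start}. Put $\epsilon=\theta_n/10$ and $R=1+\max_{j\in I}|j|$. It suffices to deduce the statement for $t$ from the statement for $s\in[\theta_n,1]$ under the assumption
$$\pi R\,|t-s|<\sin(\pi\epsilon)\sin(\pi\theta_n/2).$$
This assumption implies $R|t-s|<\epsilon$.

If $M$ is $\sigma^J_s$-semistable, then Lemma \ref{estimate} gives
$$|Z_t(M)-Z_s(M)|\leq\pi R\,|t-s|\sum_jm(g_jM)<\sin(\pi\epsilon)|Z_s(M)|.$$
For $|J|\geq2$, Theorem \ref{deformation}(b) now provides $\sigma^J_t$ with $d(\sigma^J_s,\sigma^J_t)<\epsilon$. For $J=\{j\}$ we define $\cQ^J_t(\phi)=F_j\cP(\phi+jt)$, and the same bound on the distance holds.

Next we check the inclusions. Let $J\subset J'$, let $X\in\cQ^J_t(\phi)$, and let $M^1,\dots,M^r$ be the $\sigma^{J'}_t$-HN factors of $X$. Fix $j\in J'\setminus J$. By Lemmas \ref{transfer} and \ref{estimate}, the phases of all the objects $g_jM^p$ lie in one interval of length $2\eta_s+6\epsilon<1$. Their central charges add up to $Z(g_jX)=0$, so all these objects vanish. Thus $M^p\in\cD_J$, and Lemma \ref{transfer} gives $X\in\cQ^{J'}_t(\phi)$. Taking $J=\{j\}$, we obtain the condition on $F_j$ in the definition of adaptedness.

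It remains to check the condition on $T_j$, and we may take $J=\{j,j+1\}$. By \eqref{adjunctions}, the functor $T_j\colon\cD\to\cD_J$ is fully faithful, and its essential image consists of the objects with $M_{j+1}=0$. For $M\in\cD_J$ we have
$$\Hom(F_{j+1}E,M)=\Hom(E,M_{j+1}),\qquad\Hom(M,F_jE)=\Hom(M_{j+1},E).$$
The second formula is checked on the images of $F_j$ and $F_{j+1}$. As in the proof of Lemma \ref{estimate}, it follows that
$$M\in\cQ^J_t(\psi)\ \Longrightarrow\ M_{j+1}\in\cP([\psi+jt,\ \psi+(j+1)t]).$$
Consider a triangle $M'\to T_jE\to M''$ with $M'\in\cQ^J_t((\psi,\infty))$ and $M''\in\cQ^J_t((-\infty,\psi])$. The object $M''_{j+1}\cong M'_{j+1}[1]$ has phases at most $\psi+jt+t$ and greater than $\psi+jt+1$, so it is zero. Hence all HN factors of $T_jE$ lie in the image of $T_j$.

For $u=s,t$, give $\cD$ the stability condition with central charge $Z_u\circ T_j$ and subcategories $\phi\mapsto\cP(\phi+ju-\eta_u)$. These two are at distance at most $R|t-s|<\epsilon$. Lemma \ref{transfer}, applied to $\Phi=T_j$, finishes the proof.
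\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Take $t=\theta_n$. By the uniqueness in Lemma \ref{estimate}, $\sigma^J_t$ does not depend on the ambient interval $I$. So the unions $\bigcup_J\cQ^J_t(\phi)$ define a stability condition on $D(S)$. It has the required central charge, and it has a mass gap. The objects $S$ and $k$ are the images of $k[x_1,\dots,x_{n-1}]$ and $k$ under $F_0$ and $T_0$, so they are semistable of the stated phases. Finally, if $(Z_t,\cQ)$ is adapted on $\cD_J$, then $\phi\mapsto\cQ(\phi+\theta\cdot\gamma)\tw{\gamma}$ defines an adapted stability condition on $\cD_{J+\gamma_n}$. Uniqueness gives the formula for twists.
\end{proof}

\section{Rees algebras and total cohomology}\label{sec4}

Let $\n$, $e_i$ and $\theta_i$ be as in Theorem \ref{filtered}, and write $[e_i,e_j]=\sum_lc_{ij}^le_l$. From now on $(Z,\cP)$ is the stability condition on $D(S)$ from Theorem \ref{existence}.

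Let $\delta_1,\dots,\delta_n$ be the standard basis of $\ZZ^n$. Let $\Gamma$ be the set consisting of the vectors $-\delta_i$ and the vectors $\delta_i+\delta_j-\delta_l$ with $c_{ij}^l\neq0$. They are all nonzero, and $\theta\cdot\gamma\leq0$ for $\gamma\in\Gamma$ by \eqref{admissible}.

\begin{lemma}
There is a basis $\beta_1,\dots,\beta_n$ of $\ZZ^n$ such that $\theta\cdot\beta_r\leq0$ for all $r$ and $\Gamma\subset\sum_r\ZZ_{\geq0}\beta_r$.
\end{lemma}

\begin{proof}
The rational cone $\{y\in\RR^n\mid y\cdot\gamma\geq0\text{ for }\gamma\in\Gamma\}$ contains $-\theta$ and contains no line. It has dimension $n$, because $-\theta+(a,\dots,a)$ is an interior point for small $a>0$. Subdivide it into nonsingular cones \cite[Section 2.6]{Ful93}, and choose an $n$-dimensional one containing $-\theta$. The basis dual to its primitive generators has the required properties.
\end{proof}

Let $U$ be the enveloping algebra of $\n$, and write $t^\gamma$ for the monomials of $k[\ZZ^n]$. Put $t_r=t^{\beta_r}$ and $T=k[t_1,\dots,t_n]$. The elements $x_i=e_it^{\delta_i}$ of $U\otimes k[\ZZ^n]$ satisfy
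$$[x_i,x_j]=\sum_lc_{ij}^l\,t^{\delta_i+\delta_j-\delta_l}x_l,$$
so they span a Lie algebra over $T$. Let $A$ be its enveloping algebra over $T$. It is $\ZZ^n$-graded. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is noetherian and free over $T$, and
$$A/(t_1,\dots,t_n)=S,\qquad A[t_1^{-1},\dots,t_n^{-1}]=U\otimes k[\ZZ^n].$$
Each $e_i=t^{-\delta_i}x_i$ is an element of degree zero of the ideal $(t_1,\dots,t_n)\subset A$. In particular $U\subset A$.

Let $\cT\subset D(A)$ consist of the complexes whose cohomology is killed by a power of $(t_1,\dots,t_n)$. It is generated by the image of the restriction functor $\iota_*\colon D(S)\to D(A)$. By d\'evissage $K(\cT)=K(D(S))$, so $Z$ is defined on $\cT$.

\begin{lemma}
For every $\phi$, the extension closure $\cB_\phi$ of $\iota_*\cP((\phi,\phi+1])$ is the heart of a bounded t-structure on $\cT$.
\end{lemma}

\begin{proof}
Let $\iota^*=S\otimes^L_A-$ be the left adjoint of $\iota_*$. The $t_r$ form a central regular sequence. Hence the $S$-bimodule $\operatorname{Tor}^A_p(S,S)$ is the direct sum of the $S\tw{\gamma}$, where $\gamma$ runs over the sums of $p$ distinct vectors $\beta_r$. So for $E\in D(S)$ there is a triangle
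$$E'\to\iota^*\iota_*E\to E,$$
in which $E'$ is an iterated extension of objects $E\tw{\gamma}[p]$ with $p\geq1$ and $\theta\cdot\gamma\leq0$.

If $E\in\cP((\phi,\phi+1])$, then all phases of $E'$ exceed $\phi+1$. So neither $E'$ nor $E'[1]$ has a nonzero map to an object with phases at most $\phi+1$. This verifies the hypothesis of Lemma \ref{heart}.
\end{proof}

The function $\Imag(e^{-i\pi\phi}Z)$ is additive and nonnegative on $\cB_\phi$. For $X\in\cT$ define
$$\mu_\phi(X)=\sum_{p\in\ZZ}\Imag\big(e^{-i\pi\phi}Z(H^p_{\cB_\phi}(X))\big).$$
This function is invariant under shifts, and the long exact sequence shows that it is subadditive on triangles. We have $\mu_\phi(S\tw{\gamma})=|\sin\pi(\phi+\theta\cdot\gamma)|\leq1$. Every $X\in\cT$ is an iterated extension of finitely many shifted twists of $S$. So, for fixed $X$, the numbers $\mu_\phi(X\tw{\gamma})$ are bounded independently of $\phi$ and $\gamma$.

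For $X\in D(A)$ and $L\geq1$, let $X_{(L)}\in\cT$ be the tensor product over $T$ of $X$ with the Koszul complex on $t_1^L,\dots,t_n^L$. Set
$$\Pi_L=\Big\{\sum_ra_r\beta_r\ \Big|\ a_r\in\{0,\dots,L-1\}\Big\},\qquad h_L(\phi)=\sum_{\gamma\in\Pi_L}|\sin\pi(\phi+\theta\cdot\gamma)|.$$
We regard $T$ as an $A$-module on which the $x_i$ act by zero.

\begin{lemma}\label{counts}
(a) $\mu_\phi(A_{(L)})\leq h_L(\phi)$.

(b) $\mu_\phi(T_{(L)})=|Z(k)|\,h_L(\phi-\eta)$.

(c) If the cohomology of $X\in D(A)$ is killed by a power of $t_1\cdots t_n$, then $\mu_\phi(X_{(L)})=O(L^{n-1})$, uniformly in $\phi$.
\end{lemma}

\begin{proof}
The module $A_{(L)}\cong A/(t_1^L,\dots,t_n^L)$ has a filtration with factors $S\tw{\gamma}$, $\gamma\in\Pi_L$. This gives (a).

The module $T_{(L)}$ has the basis $t^\gamma$, $\gamma\in\Pi_L$. The corresponding composition factor $k\tw{\gamma}$ is semistable of phase $\eta-\theta\cdot\gamma$, and multiplication by $t_r$ does not decrease this number. So the monomials of phase greater than $\phi+p$ span a submodule $N_p$, and $N_p/N_{p+1}\in\cB_\phi[p]$. These quotients are therefore the shifted cohomology objects of $T_{(L)}$ with respect to $\cB_\phi$. It follows that
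$$\mu_\phi(T_{(L)})=\sum_{\gamma\in\Pi_L}\big|\Imag\big(e^{-i\pi\phi}Z(k\tw{\gamma})\big)\big|,$$
which is (b).

In (c), subadditivity reduces us to a module $X$ killed by one of the variables, say $t_1$. Let $X'\in\cT$ be its tensor product with the Koszul complex on $t_2,\dots,t_n$. The cone of $t_1^L$ on $X$ is $X\oplus X\tw{L\beta_1}[1]$, and the cone of $t_r^L$ on any complex is an iterated extension of $L$ twists of the cone of $t_r$. So $X_{(L)}$ is an iterated extension of $2L^{n-1}$ shifted twists of $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
Let $U\otimes\Lambda^\bullet\n\to k$ be the Chevalley--Eilenberg resolution, and put
$$X=A\otimes_U(U\otimes\Lambda^\bullet\n).$$
This is a complex of free $A$-modules generated in degree zero. The augmentation $X\to T$ becomes a quasi-isomorphism after inverting the $t_r$. So Lemma \ref{counts}(c) applies to its cone, and
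\begin{equation}\label{compare}
\mu_\phi(T_{(L)})\leq\mu_\phi(X_{(L)})+O(L^{n-1}).
\end{equation}

Let $\bar A=A/(t_1^L,\dots,t_n^L)$, so that $X_{(L)}\cong\bar A\otimes\Lambda^\bullet\n$. The ideal $(t_1,\dots,t_n)$ of $\bar A$ is nilpotent and contains the $e_i$. Modulo this ideal, the differential is $1\otimes\partial$, where $(\Lambda^\bullet\n,\partial)$ is the standard complex computing the homology of $\n$. The latter is the direct sum of its homology, of dimension $b(\n)$, and copies of $k\xrightarrow{1}k$.

The matrix entries of the differential of $X_{(L)}$ which correspond to these copies are congruent to $1$ modulo a nilpotent ideal, so they are units. We cancel them one after another; each cancellation changes the remaining entries only by elements of that ideal. Thus $X_{(L)}$ is homotopy equivalent to a complex with $b(\n)$ copies of $\bar A$ in total. By Lemma \ref{counts} and \eqref{compare},
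$$|Z(k)|\,h_L(\phi-\eta)\leq b(\n)\,h_L(\phi)+O(L^{n-1}).$$
The integral of $h_L$ over any interval of length one is $2L^n/\pi$. Integrating in $\phi$ and letting $L\to\infty$, we get $|Z(k)|\leq b(\n)$. By \eqref{chargek}, this is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{layers}]
Choose a basis adapted to the ideals $\n^j+\z$, $1\leq j\leq c$, and give weight $j/c$ to the $j$-th layer. The last ideal is $\z$, and \eqref{admissible} holds. Theorem \ref{filtered} gives the inequality. The factors $2\sin(\pi j/2c)$, $1\leq j\leq c-1$, increase with $j$ and have product $\sqrt c\geq1$. So the last assertion follows from Chebyshev's sum inequality applied to their logarithms.
\end{proof}

\section{Weights on metabelian Lie algebras}\label{sec5}

In this section $k$ has characteristic zero and $\n$ is a metabelian nilpotent Lie algebra of class $c$. The ideal $\m=[\n,\n]+\z$ is abelian, and $\n$ acts on it by commuting operators. We write $vu=[v,u]$ for $v\in\n$ and $u\in\m$.

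It is convenient to multiply weights by $90$, so that they become angles in degrees. Put $s(w)=2\sin(\pi w/180)$. The function $\log s$ is increasing and concave on $(0,90]$, with $s(30)=1$ and $s(90)=2$. By Theorem \ref{filtered}, it is enough to find a basis with weights $w_i\in(0,90]$, satisfying \eqref{admissible}, such that $\prod_is(w_i)\geq2^{\dim\z}$.

The following observation goes back to Flanders \cite{Fla62}.

\begin{lemma}\label{flanders}
Let $B\colon V\times Y\to W$ be a bilinear map of finite-dimensional spaces. Choose $y\in Y$ such that $B(-,y)$ has maximal rank, and let $K$ be the kernel of $B(-,y)$. Then $B(K,Y)\subset B(V,y)$.
\end{lemma}

\begin{proof}
Let $B(v_1,y),\dots,B(v_l,y)$ be a basis of $B(V,y)$, and suppose that $B(v,y')\notin B(V,y)$ for some $v\in K$. For general $a\in k$, the vectors $B(v_i,y+ay')$ and $B(v,y+ay')=aB(v,y')$ are linearly independent. This contradicts the choice of $y$.
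\end{proof}

Class four needs nothing more.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{flanders} to the bracket $\n\times\m\to\m/\z$. We obtain $y\in\m$ and $K=\{v\in\n\mid vy\in\z\}$. Consider the descending chain
$$G_1=\n,\quad G_2=K,\quad G_3=\m,\quad G_4=\n^3+[K,K]+\z,\quad G_5=\n y+\z,\quad G_6=\z,$$
with $G_j=0$ for $j>6$. We claim that $[G_i,G_j]\subset G_{i+j}$.

This is clear if $i+j\leq4$, if $i,j\geq3$, or if one index is at least $6$. The lemma gives $[G_2,G_3]\subset G_5$. Since $\n^4\subset\z$, we have $[G_1,G_5]\subset G_6$, and the Jacobi identity gives $[G_1,G_4]\subset\z+[G_2,G_3]\subset G_5$. Since the operators on $\m$ commute, $[G_2,G_5]=\n(Ky)=0$. For the same reason,
$$[G_1,[G_2,G_4]]=[G_2,[G_1,G_4]]\subset[G_2,G_5]=0,$$
so $[G_2,G_4]\subset G_6$. This proves the claim.

Give weight $15j$ to the layer $G_j/G_{j+1}$. The first and fifth layers have the same dimension, and $s(15)s(75)=1$. The second, third and fourth layers contribute factors at least $1$, and the sixth contributes $2^{\dim\z}$.
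\end{proof}

From now on $\n/\z=\bigoplus_{d\geq1}\mathfrak g_d$ is generated by $V=\mathfrak g_1$. For $d\geq2$, let $\n_d\subset\m$ be the preimage of $\mathfrak g_d$. The space $V$ acts on $\m$, the bracket $V\times V\to\n_2$ is well defined, and
$$\n_2=[V,V]+\z,\qquad\n_{d+1}=V\n_d+\z.$$
By a \emph{bracket of length $p$} we mean an element $v_p\cdots v_3[v_2,v_1]$ with entries $v_i\in V$. The entries $v_3,\dots,v_p$ can be permuted freely, and we call them outer entries. The Jacobi identity reads
\begin{equation}\label{jacobi}
v_3[v_2,v_1]=v_2[v_3,v_1]-v_1[v_3,v_2].
\end{equation}

We now apply Lemma \ref{flanders} in each degree.

\begin{lemma}\label{subspaces}
There are subspaces $K_d\subset V$ for $d\geq2$, of codimension $l_d$, with the following properties.

(a) For $d\geq3$, we have $K_dK_d\n_e=0$ for all $e\geq d-1$. There is a subspace $\z\subset C_d\subset\n_d$ with $\dim C_d/\z=l_d$ and $K_dC_d=0$.

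(b) $l_2\leq2\dim\mathfrak g_2$.

(c) For $d\geq2$, a bracket of length $p\geq\max(d+1,4)$ with at least three entries in $K_d$ is zero.
\end{lemma}

\begin{proof}
Let $d\geq3$. Apply Lemma \ref{flanders} to $V\times\n_{d-1}\to\mathfrak g_d$, and put
$$K_d=\{v\in V\mid vy\in\z\},\qquad C_d=Vy+\z.$$
Then $K_d\n_{d-1}\subset C_d$ and $K_dC_d=VK_dy=0$, which gives (a). Consider a bracket as in (c). If two outer entries lie in $K_d$, it vanishes by (a). Otherwise $v_1$, $v_2$ and one outer entry lie in $K_d$. Since $p\geq4$, there is another outer entry, and applying \eqref{jacobi} to that entry reduces us to the previous case.

Now let $d=2$. Choose $\lambda\in\mathfrak g_3^*$ such that the form $(v,u)\mapsto\lambda(vu)$ on $V\times\n_2$ has maximal rank $l$. Then $l\leq\dim\mathfrak g_2$. Let $K\subset V$ and $B_0\subset\n_2$ be the two kernels of this form; both have codimension $l$. Lemma \ref{flanders}, applied to $V\times\mathfrak g_3^*\to\n_2^*$, gives $KB_0\subset\z$. By \eqref{jacobi}, $[K,K]\subset B_0$.

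Apply Lemma \ref{flanders} once more, to the bracket $K\times V\to\n_2/B_0$. We get $x\in V$ and a subspace $K_2\subset K$ of codimension at most $l$ such that
$$[K_2,x]\subset B_0,\qquad[K_2,V]\subset[K,x]+B_0.$$
This proves (b). For $v,v'\in K_2$ and $v''\in K$, identity \eqref{jacobi} gives
$$vv'[v'',x]=v\big(v''[v',x]\big)-x\big(v[v',v'']\big)\in VKB_0=0.$$
Therefore $K_2K_2[K_2,V]=0$. This proves (c) when two outer entries and one of $v_1,v_2$ lie in $K_2$. In the remaining cases, either three outer entries lie in $K_2$, or $v_1$, $v_2$ and one outer entry do. One application of \eqref{jacobi} reduces each of these to the first case.
\end{proof}

The subspaces $K_d$ need not be nested. To combine them into one filtration we use HN filtrations of vector spaces with finitely many $\RR$-filtrations. The degree of such a space is the sum of the weights of all its filtrations, and its slope is the degree divided by the dimension. Faltings and W\"ustholz proved that in characteristic zero a tensor product of semistable spaces is semistable \cite[Theorem 4.1]{FW94}. Consequently, the HN filtration of a tensor product, indexed by slopes, is the tensor product of the HN filtrations.

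\begin{lemma}\label{average}
Let $K_d\subset V$ be finitely many subspaces, of codimensions $l_d$, and let $\alpha_d>0$. Put $a=\dim V$ and
$$\tau_i=\sum_{d:\ l_d<i}\alpha_d\qquad(1\leq i\leq a).$$
There is a basis $v_1,\dots,v_a$ of $V$ with real weights $w_1,\dots,w_a$ such that:

(a) The $w_i$ lie in $[\tau_1,\tau_a]$, and $\sum_if(w_i)\geq\sum_if(\tau_i)$ for every concave function $f$ on this interval.

(b) Let $B$ be an $r$-linear map on $V$ with values in a vector space, and let $\nu_d\geq0$ be integers. Suppose that, for each $d$, the map $B$ vanishes when more than $\nu_d$ of its arguments lie in $K_d$. Then
$$B(v_{i_1},\dots,v_{i_r})\neq0\ \Longrightarrow\ w_{i_1}+\dots+w_{i_r}\leq\sum_d\nu_d\alpha_d.$$
\end{lemma}

\begin{proof}
Give $V$ one filtration for each $d$, with weight $\alpha_d$ on $K_d$ and weight $0$ on $V/K_d$. Take a basis adapted to the HN filtration, and let the weights be the slopes.

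A subspace of dimension $q$ has degree at most $\sum_d\alpha_d\min(q,\dim K_d)$, with equality for $V$ itself. This is the sum of the $q$ largest $\tau_i$, and it is a concave function of $q$. So it bounds the HN polygon, which means that $(w_i)$ is majorized by $(\tau_i)$. Karamata's inequality gives (a).

For (b), put $\nu=\sum_d\nu_d\alpha_d$. Let $W\subset V^{\otimes r}$ be spanned by the basis tensors of weight greater than $\nu$. It is a step of the HN filtration of $V^{\otimes r}$, so every nonzero quotient of $W$ has slope greater than $\nu$. On the quotient $B(W)$, the $d$-th filtration has weights at most $\nu_d\alpha_d$. Hence $B(W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $V\neq0$. Let $N=\max(c,4)$, so that $K_N=V$. Put $\rho_d=15\,(3/5)^{d-4}$ for $d\geq4$, and
$$\alpha_2=2,\qquad\alpha_3=13,\qquad\alpha_d=\rho_d-\rho_{d+1}\quad(4\leq d<N),\qquad\alpha_N=\rho_N.$$
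Then $\sum_d\alpha_d=30$, and $\sum_{d\geq p}\alpha_d=\rho_p$ for $4\leq p\leq N$. Apply Lemma \ref{average} to $K_2,\dots,K_N$. We obtain a basis $v_i$ of $V$ with weights $w_i\in[\rho_N,30]$. The weight of a monomial or a bracket in the $v_i$ is the sum of the weights of its entries.

\smallskip
\emph{Step 1: every nonzero bracket in the $v_i$ has weight at most $90$.} This is clear for length $p\leq3$, and brackets of length $p>N$ vanish. For $4\leq p\leq N$, Lemma \ref{subspaces}(c) allows us to apply Lemma \ref{average}(b) with $\nu_d=2$ for $d<p$ and $\nu_d=p$ for $d\geq p$. The weight is at most
$$60+(p-2)\rho_p\leq90.$$

\smallskip
\emph{Step 2: the weights on $\m$.} For $0\neq u\in\m$, let the depth $\dep(u)$ be the largest weight of a monomial in the $v_i$, possibly empty, which does not kill $u$. The elements of depth at most a given number form, together with zero, a subspace. For depth zero this subspace is $\z$.

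Choose a basis of $\z$, and for each $e\geq2$ extend it to a basis of $\n_e$ adapted to the filtration by depth. Give each of these vectors $u$ the weight $90-\dep(u)$. Together with lifts of the $v_i$, they form a basis of $\n$. Condition \eqref{admissible} holds: $\m$ is abelian, we have $\dep(v_iu)\leq\dep(u)-w_i$ if $v_iu\neq0$, and Step 1 gives $\dep([v_i,v_j])\leq90-w_i-w_j$ if $[v_i,v_j]\neq0$. The next step shows that these weights are positive.

\smallskip
\emph{Step 3: bounds for the depth.} Let $u\in\n_e$, and consider a monomial of length $r\geq1$ which does not kill $u$. Then $e+r\leq N$. If $r=1$, its weight is at most $30$.

If $r\geq2$, we apply Lemma \ref{average}(b) to the action of $V^r$ on $u$. By Lemma \ref{subspaces}, we can take $\nu_2=2$, $\nu_d=1$ for $3\leq d<e+r$, and $\nu_d=r$ for $d\geq e+r$. So the weight is at most
$$32+(r-1)\rho_{e+r}\leq32+2\rho_{e+3},$$
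where we used that $(r-1)(3/5)^r$ is largest for $r=3$. If $e\geq3$ and $u\in C_e$, we can take $\nu_e=0$, which lowers the bound by $\alpha_e$.

We have $2\rho_5=18$ and $2\rho_6=10.8$. For $4\leq e<N$ we have $2\rho_{e+3}-\alpha_e=0.032\,\rho_e<0.5$. Therefore
\begin{equation}\label{depths}
\dep\leq50\ \text{ on every }\n_e,\qquad\dep\leq30\ \text{ on }C_3,\qquad\dep\leq32.5\ \text{ on }C_e\quad(4\leq e<N).
\end{equation}
In particular, every basis vector in $\m$ contributes a factor at least $s(40)>1$. By \eqref{depths} and Lemma \ref{subspaces}, the product of the factors coming from $\m$ is at least
\begin{equation}\label{gain}
2^{\dim\z}\cdot s(40)^{l_2/2}\cdot s(60)^{l_3}\cdot\prod_{4\leq d<N}s(57.5)^{l_d}.
\end{equation}

\smallskip
\emph{Step 4: the factors coming from $V$.} By Lemma \ref{average}(a), we have $\prod_is(w_i)\geq\prod_is(\tau_i)$. The number $\tau_i$ is obtained from $30$ by subtracting the $\alpha_d$ with $l_d\geq i$. We subtract them in the order $d=3,2,4,5,\dots,N-1$. If all of them were subtracted, the successive values would be
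$$30,\ 17,\ 15=\rho_4,\ \rho_5,\ \dots,\ \rho_N.$$
Omitting some subtractions makes the later values larger. Since $\log s$ is concave, subtracting $\alpha_d$ therefore divides the value of $s$ by at most $\lambda_d$, where
$$\lambda_3=\frac{s(30)}{s(17)},\qquad\lambda_2=\frac{s(17)}{s(15)},\qquad\lambda_d=\frac{s(\rho_d)}{s(\rho_{d+1})}\leq\frac53\quad(4\leq d<N).$$
Each $\alpha_d$ is subtracted for exactly $l_d$ indices $i$, and $s(30)=1$. Hence
\begin{equation}\label{loss}
\prod_is(w_i)\geq\prod_{2\leq d<N}\lambda_d^{-l_d}.
\end{equation}

Finally,
$$\lambda_2^2<1.28<s(40),\qquad\lambda_3<1.72<s(60),\qquad\tfrac53<1.68<s(57.5).$$
So the product of \eqref{gain} and the right-hand side of \eqref{loss} is at least $2^{\dim\z}$. Theorem \ref{filtered} gives $b(\n)\geq2^{\dim\z}$.
\end{proof}

\end{document}
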